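\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\uw}{\underline w}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
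\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Almost-periodic states at all couplings]{Almost-periodic localized states for the nonlinear Maryland model on $\Z^d$ at all couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlinear Maryland model, almost-periodic solutions, full-dimensional KAM tori, polynomial decay, fractional moments}

\begin{abstract}
We study $i\pa_tu=Hu+\delta|u|^{2p}u$ on $\Z^d$, where $H=\varepsilon\Delta+\cot\pi(\theta+x\cdot\alpha)$ is the Maryland operator with a Diophantine frequency. For every $\varepsilon\in\R$, almost every $\theta$ and all small $\delta$, we prove that most initial data in a weighted $\ell^\infty$ ball lie on full-dimensional invariant tori. The corresponding solutions are almost-periodic and stay localized for all time. The weight may decay exponentially, or only like a sufficiently large power of $|x|$. The proof uses a transversality property that comes from the poles of the potential, and a KAM scheme in which a fractional moment estimate replaces the Diophantine condition on the frequencies of the torus.
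\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model and main result}
Write $|\cdot|$ for the $\ell^1$-norm and $|\cdot|_\infty$ for the $\ell^\infty$-norm. Let $\alpha\in\R^d$ satisfy, for some $\gamma,\tau>0$,
\begin{equation}\label{DC}
\dist(j\cdot\alpha,\Z)\ge\gamma|j|^{-\tau}\qquad(j\in\Z^d\setminus\{0\}).
\end{equation}
For $\varepsilon\in\R$ and $\theta\in[0,1]$, the Maryland operator on $\ell^2(\Z^d)$ is
\[
(Hu)(x)=\varepsilon\sum_{|x'-x|=1}u(x')+\cot\pi(\theta+x\cdot\alpha)\,u(x).
\]
It is defined when $\theta+x\cdot\alpha\notin\Z$ for all $x$. Whatever the size of $\varepsilon$, it has an orthonormal basis of eigenfunctions $\phi_j$, $j\in\Z^d$, with eigenvalues $\mu_j$, and $\phi_j$ decays exponentially away from $j$ (see Lemma \ref{diag}). We consider
\begin{equation}\label{NLS}
i\pa_tu=Hu+\delta|u|^{2p}u,\qquad p\in\{1,2,\dots\}.
\end{equation}

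Liu, Shi and Zhang \cite{LSZ25} constructed localized quasi-periodic solutions of \eqref{NLS} near finite combinations of the $\phi_j$. They require $\delta$ small, $\varepsilon\le\delta^{\frac18+}$, and $\theta$ outside a $\delta$-dependent set of measure at most $|\log\delta|^{-1}$. In their Remark 1.1(3) they ask whether almost-periodic solutions exist. We show that they exist for every $\varepsilon$, and that they are typical.

For a weight $w:\Z^d\to(0,1]$, let
\[
\D_w=\{z\in\C^{\Z^d}:\ |z_j|\le w_j\text{ for all }j\},
\]
and let $\PP_w$ be the product of the normalized area measures on the discs $|z_j|\le w_j$. Put $\T=\R/2\pi\Z$ and give $\T^{\Z^d}$ the product topology. For $f(y)=\sum_nf_ne^{in\cdot y}$, where $n$ runs over the finitely supported integer vectors, set $\|f\|_{\cA}=\sum_n|f_n|e^{|n|}$.

\begin{thm}\label{main}
Let $d,p\ge1$, $\varepsilon\in\R$, and let $\alpha$ satisfy \eqref{DC}. There are $\kappa,\rho\in(0,1)$ and $C>0$, depending only on $d,p,\varepsilon,\gamma,\tau$, with the following property. Suppose that, for some $A\ge1$,
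\begin{equation}\label{weight}
\sum_jw_j^\kappa<\infty,\qquad w_k\le Ae^{\rho|j-k|}w_j\quad(j,k\in\Z^d).
\end{equation}
Then for almost every $\theta$ there is $\delta_0>0$ such that, for every $0<|\delta|\le\delta_0$, there is a Borel set $\cR\subset\D_w$ with
\[
\PP_w(\cR)\ge1-|\delta|^{\kappa/(11p)}
\]
on which the following holds. For $z\in\cR$, the solution of \eqref{NLS} with $u(0)=\sum_jz_j\phi_j$ has the form
\[
u(t,x)=\sum_{j\in\Z^d}\cK_j(y^0+\omega t)\phi_j(x),
\]
where
\begin{itemize}
\item[(1)] $\cK:\T^{\Z^d}\to\D_w\subset\ell^2$ is continuous and injective, and the formula gives a solution for every $y^0\in\T^{\Z^d}$;
\item[(2)] the frequencies $\omega_j$, $j\in\Z^d$, are rationally independent, and $|\omega_j-\mu_j|\le C|\delta|$;
\item[(3)] there are $a_j>0$ such that
\[
\|\cK_j-a_je^{-iy_j}\|_{\cA}\le C|\delta|^{\frac12}w_j,\qquad
\sup_y\big||\cK_j(y)|-a_j\big|\le C|\delta|^{\frac12}w_j^{p+1}.
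\]
\end{itemize}
In particular, $u$ is almost-periodic in $\ell^2$ and not quasi-periodic, and $|u(t,x)|\le CAw_x$ for all $t$ and $x$.
\end{thm}

\begin{rmk}
\begin{itemize}
\item[(1)] The hopping $\varepsilon$ is arbitrary and unrelated to $\delta$. The operator $H$ is fixed before $\delta$ is chosen, and no external parameters are added.

\item[(2)] Admissible weights include $e^{-c|j|}$ with $0<c\le\rho$, which gives Anderson localized states, and
\[
w_j=(1+|j|)^{-M}\qquad\text{for every }M>d/\kappa .
\]
We know of no earlier construction of full-dimensional tori with polynomial decay for a non-integrable lattice Schr\"odinger equation.

\item[(3)] Fix sites $\beta_1,\dots,\beta_b$ and $0<\eta<1$. Take $w=1$ on these sites and $w_j=\eta e^{-\rho|j|}$ elsewhere. The solutions of Theorem \ref{main} are then exponentially localized, and for all time they are within $O(\eta+|\delta|^{1/2})$ of $\sum_kz_{\beta_k}e^{-i\omega_{\beta_k}t}\phi_{\beta_k}$. In this sense the $b$-mode states considered in \cite{LSZ25} survive at every coupling.

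\item[(4)] Two questions are not settled here. First, all $w_j$ must be positive, so we do not produce finite-dimensional tori, and the theorem of \cite{LSZ25} is not a special case of ours. Second, our $\kappa$ is very small, and we do not determine the slowest admissible decay.
\end{itemize}
\end{rmk}

\subsection{Related results}
The Maryland model goes back to Grempel, Fishman and Prange \cite{GFP82}. Localization at all couplings is due to Figotin--Pastur \cite{FP84} and Simon \cite{Sim85}; see \cite{BLS83} for a perturbative approach. For the nonlinear model with small hopping, Geng and Zhao \cite{GZ13} found quasi-periodic solutions when $d=1$, and \cite{LSZ25} treated all $d$. Cui and Zhao \cite{CZ26} proved stability of weighted norms over polynomially long times, again for small hopping. Quasi-periodic localized states for other potentials were constructed in \cite{BW08,LW24,SW24}. Among these, Liu and Wang \cite{LW24} reach arbitrary disorder for the one-dimensional Anderson model.

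Full-dimensional tori on lattices were first obtained by Fr\"ohlich, Spencer and Wayne \cite{FSW86} and by P\"oschel \cite{Pos90}, with the frequencies as independent parameters and with actions decaying faster than every power. Dolgopyat, Fayad and Paradela \cite{DFP26} treat long-range interactions, and Cong, Ding, Zhang and Zhao \cite{CDZZ26} reach the decay $e^{-\log^\sigma j}$, $\sigma>2$, in that setting. For NLS on the circle with a convolution potential, Bourgain \cite{Bou05} obtained Gevrey decay and Cong \cite{Con24} obtained $e^{-\log^\sigma|j|}$, $\sigma>2$. In the same framework, \cite{BMP23} gives polynomial decay along sparse sets of modes, and \cite{BCGP24} gives sets of potentials and Gevrey data of asymptotically full measure. Without external parameters, infinite-dimensional tori were constructed by Bernier, Gr\'ebert and Robert \cite{BGR24}, and Lagrangian ones by Bernier and Procesi \cite{BP26}.

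The question of polynomial decay was raised by Kuksin \cite[Problem 7.1]{Kuk04} for PDEs, and by Yuan \cite{Yua14} for short-range lattice systems. Tong and Li \cite{TL26} recently showed that such tori can fail to persist for an NLS on the circle whose linear frequencies satisfy a Diophantine condition of Bourgain's type. Theorem \ref{main} gives a positive answer for the lattice equation \eqref{NLS}. It says nothing about the PDE problem. That typical small data should lie on KAM tori was suggested for the random lattice NLS, on empirical grounds, in \cite{JKA10}.

\subsection{Main new ingredients of the proof}
\begin{itemize}
\item \emph{Transversality from the poles.} For large $\varepsilon$ we do not know that the twist matrix is invertible. However, when $\theta+j\cdot\alpha$ is an integer, the site $j$ decouples from the lattice and the $j$-th row of this matrix is explicit. By analyticity, every combination $n\cdot\omega$ then has a large mixed derivative in $\theta$ and one action. The order of this derivative is bounded independently of the number of frequencies involved (Lemma \ref{twist}). The use of higher derivatives follows R\"ussmann \cite{Rus01}.

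\item \emph{No Diophantine condition on $\omega$.} We measure Fourier coefficients in $\ell^s$ with a small $s>0$. A KAM step removes only the nonresonant modes and leaves the others in the perturbation. By Markov's inequality, for most parameters the modes left behind carry a tiny fraction of the $\ell^s$ mass. We therefore never take a union bound over all resonances at a given scale, and this is what permits polynomial decay. Fractional moments of small divisors are a familiar tool \cite{AM93,FKS09,Imb16,TL26}; here they drive a convergent iteration of Arnold's type \cite{Arn63}. As in \cite{FSW86,Pos90}, sites enter the iteration gradually.

\item \emph{Finite volume first.} The iteration is carried out for finitely many modes, with estimates independent of their number. Liouville's theorem then turns a measure estimate for actions into one for initial data, and compactness gives the infinite system.
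\end{itemize}

\subsection{Structure of the paper}
Section \ref{sec2} contains the spectral facts about $H$. Section \ref{sec3} constructs a Birkhoff normal form, and Section \ref{sec4} carries out the iteration. Theorem \ref{main} is proved in Section \ref{sec5}. Two elementary lemmas are proved in the appendix. Throughout, $C$ and $c$ denote positive constants depending only on $d,p,\varepsilon,\gamma,\tau$, unless a further dependence is indicated.

\section{Eigenvalue and eigenfunction estimates}\label{sec2}

We start from the classical exact solution \cite{GFP82,FP84,Sim85}. We include a proof because we need analyticity in $\theta$ across the poles.

\begin{lem}\label{diag}
There are $\eta,c_0>0$ and $1$-periodic functions $E(\theta)$ and $\phi(\theta,x)$, $x\in\Z^d$, on $|\Im\theta|<4\eta$ with the following properties.
\begin{itemize}
\item[(1)] $E$ is meromorphic and real on $\R$. Its poles are the integers, and they are simple with residue $1/\pi$.
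\item[(2)] $\phi(\cdot,x)$ is holomorphic, $|\phi(\theta,x)|\le Ce^{-2c_0|x|}$, and $\phi(0,x)=\delta_{x,0}$.
\item[(3)] For every real $\theta$, the functions $\phi_j(x)=\phi(\theta+j\cdot\alpha,x-j)$ form an orthonormal basis of $\ell^2(\Z^d)$. Whenever $H$ is defined, $H\phi_j=\mu_j\phi_j$ with $\mu_j=E(\theta+j\cdot\alpha)$.
\end{itemize}
\end{lem}

\begin{proof}
For $\xi\in\R^d/\Z^d$ and $t\in\R$ put
\[
D(\xi)=2\varepsilon\sum_k\cos2\pi\xi_k,\qquad \Gamma(\xi,t)=\cos\pi t-(D(\xi)+i)\sin\pi t.
\]
Since $\Gamma\ne0$, there is a real analytic $\zeta$ with $e^{2\pi i\zeta}=\overline\Gamma/\Gamma$ and $\zeta(\xi,0)=0$. One computes $\pa_t\zeta=|\Gamma|^{-2}$ and $\zeta(\xi,t+1)=\zeta(\xi,t)+1$. Thus $N(t)=\int\zeta\,d\xi$ is an analytic diffeomorphism of $\R$ commuting with integer translations, with $N(0)=0$ and $N'(0)=1$. Put $t=N^{-1}(\theta)$ and $E(\theta)=\cot\pi t$. This gives (1) for small $\eta$.

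By \eqref{DC}, the equation $\psi(\xi+\alpha,t)-\psi(\xi,t)=\zeta(\xi,t)-N(t)$ has a solution of mean zero that is real analytic and periodic in $(\xi,t)$. Define $\phi$ by
\[
\widehat\phi(\xi):=\sum_x\phi(\theta,x)e^{2\pi ix\cdot\xi}=\frac{e^{2\pi i\psi(\xi,t)}}{e^{i\pi t}\,\Gamma(\xi,t)\sqrt{N'(t)}} .
\]
The right side is analytic and periodic in $(\xi,\theta)$, and equals $1$ at $\theta=0$. This gives (2). For real $\theta$, its $L^2$-norm in $\xi$ is $1$.

With $W=E(\theta)-D$ we have $\Gamma=(W-i)\sin\pi t$, and hence
\[
e^{2\pi i\theta}\big((W-i)\widehat\phi\big)(\xi+\alpha)=\big((W+i)\widehat\phi\big)(\xi).
\]
Because $\cot\pi v=i(e^{2\pi iv}+1)/(e^{2\pi iv}-1)$, this is the Fourier transform of $H\phi=E(\theta)\phi$. Translation gives $H\phi_j=\mu_j\phi_j$. The $\mu_j$ are distinct, so the $\phi_j$ are orthonormal, and by continuity this holds for all real $\theta$. By Bessel's inequality, the continuous function $\theta\mapsto\sum_j|\phi_j(x)|^2$ is at most $1$. Its mean is $\int_0^1\|\phi(\theta,\cdot)\|^2d\theta=1$, so it equals $1$ identically. This proves completeness.
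\end{proof}

\begin{lem}\label{montel}
Given $C_0$, there are an integer $B\ge1$ and $c_1>0$ with the following property. Let $g$ be $2$-periodic and holomorphic on $|\Im\theta|<2\eta$, with $|g|\le C_0$ and $\sup_{|\Im\theta|\le\eta}|g|\ge1$. Then on each real interval of length at most $c_1$ we have $|g^{(b)}|\ge c_1$ for some fixed $b\le B$.
\end{lem}

\begin{proof}
By Montel's theorem these functions form a compact family, which does not contain $0$. No member vanishes to infinite order at a point. By compactness, $\max_{b\le B}|g^{(b)}(\theta)|\ge c$ for some $B$ and $c$, all $g$ in the family, and all real $\theta$. Cauchy's bound on $g^{(b+1)}$ finishes the proof.
\end{proof}

We first treat resonances of bounded order. For a finitely supported integer vector $n\neq 0$, let $\diam n$ be the diameter of $\supp n\subset\Z^d$, and set
\[
g_n(\theta)=(n\cdot\mu)\prod_{j\in\supp n}\sin\pi(\theta+j\cdot\alpha).
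\]

\begin{lem}\label{low}
For each $q$ there are $C_q$ and $\vartheta_q\in(0,1]$ such that, if $0<|n|\le q$, then $g_n$ is holomorphic and bounded by $C_q$ on $|\Im\theta|\le2\eta$, and
\[
\meas\{\theta\in[0,1]:|g_n(\theta)|\le v\}\le C_q\big(v(1+\diam n)^{\tau q}\big)^{\vartheta_q}\qquad(v>0).
\]
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{diag}(1). Let $f=n\cdot\mu$. For $|\Im\theta|=2\eta$, the residue theorem gives
\[
f(\theta)=\frac1{2i}\oint f(\zeta)E(\theta-\zeta)\,d\zeta,
\]
where the contour is the boundary of the cylinder $\{|\Im\zeta|<\eta\}/\Z$. Hence $\sup_{|\Im\theta|=2\eta}|f|\le C\sup_{|\Im\theta|=\eta}|f|$. The sines are bounded above and below on these four lines. By the maximum principle,
\[
\sup_{|\Im\theta|\le2\eta}|g_n|\le C_q\,S_n,\qquad S_n:=\sup_{|\Im\theta|\le\eta}|g_n| .
\]
Evaluating at $\theta=-j\cdot\alpha$ with $j\in\supp n$ and using \eqref{DC}, we get $S_n\ge c_q(1+\diam n)^{-\tau q}$. Apply Lemma \ref{montel} to $g_n/S_n$, cover $[0,1]$ by intervals of length $c_1$, and use Lemma \ref{sublevel} on each. (If $b=0$ on an interval, the set in question misses it unless $v\ge c_1S_n$, and then the bound is trivial.)
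\end{proof}

The next lemma has no restriction on the order. For $\delta=\pm1$ and $z_j=\sqrt{I_j}e^{-iy_j}$, with finitely many $z_j$ nonzero, let
\begin{equation}\label{P}
P(z)=\frac{\delta}{p+1}\sum_{x\in\Z^d}\Big|\sum_jz_j\phi_j(x)\Big|^{2p+2},
\end{equation}
and let $Z_1(I)$ be the average of $P$ over $y$. It is a homogeneous polynomial of degree $p+1$ in $I$, so $T_{jk}=\pa_{I_j}^p\pa_{I_k}Z_1$ depends only on $\theta$.

\begin{lem}[Transversality]\label{twist}
There are $B\ge1$ and $c_1>0$ with the following property. Let $n$ be a finitely supported real vector with $|n|_\infty=|n_j|=1$, and let $J$ be an interval of length at most $c_1$. Then for some $b\le B$,
\[
\Big|\pa_\theta^b\sum_kT_{jk}n_k\Big|\ge c_1\quad\text{on }J.
\]
\end{lem}

\begin{proof}
The multinomial theorem gives
\[
T_{jj}=\delta\,p!\sum_x|\phi_j(x)|^{2p+2},\qquad T_{jk}=\delta\,(p+1)!\sum_x|\phi_j(x)|^{2p}|\phi_k(x)|^2\quad(k\ne j).
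\]
Extend $|\phi(\theta,x)|^2$ holomorphically as $\phi(\theta,x)\overline{\phi(\bar\theta,x)}$. Then $|T_{jk}|\le Ce^{-c_0|j-k|}$ on $|\Im\theta|<2\eta$, so $g=\sum_kT_{jk}n_k$ is bounded there independently of $n$. At $\theta=-j\cdot\alpha$, the function $\phi_j$ is the unit mass at $j$, and orthogonality gives $\phi_k(j)=0$ for $k\ne j$. Hence $|g(-j\cdot\alpha)|=p!$, and Lemma \ref{montel} applies.
\end{proof}

\section{Normal form analysis}\label{sec3}

\subsection{Constants and setting}
Take $B,c_1$ from Lemma \ref{twist}, and put $\vartheta=[(B+1)(p+1)(B+p)]^{-1}$. Choose an integer $K$, define $L$ and $s$, and then choose an integer $k_0$, so that
\begin{equation}\label{const}
\vartheta(K-B-p-4)\ge4,\quad L=2K(B+p+4),\quad s=\frac1{KL+1},\quad q:=2pk_0+2\ge\frac{16}s .
\end{equation}
Then set
\[
a_*=\frac{\min(c_0,1)}8,\qquad \beta=\frac{a_*}{k_0(B+1)},\qquad\rho=\frac{a_*}q,\qquad\kappa=\min\Big(\frac s2,\ \beta\vartheta_q\Big).
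\]
Until Section \ref{scaling} we assume that $\delta=\pm1$ and that the weight satisfies
\begin{equation}\label{W}
w_k\le e^{\rho|j-k|}w_j^{1-\rho}\quad(j,k\in\Z^d),\qquad\sigma:=\sum_jw_j^\kappa\le\sigma_0 .
\end{equation}
Here $\sigma_0$ is a small constant depending only on $d,p,\varepsilon,\gamma,\tau$. We use its smallness to absorb constants without further comment.

Fix a finite set $\La\subset\Z^d$. The truncation of \eqref{NLS} to the modes in $\La$ is
\[
i\dot z_j=\frac{\pa\cH}{\pa\bar z_j},\qquad \cH=\sum_{j\in\La}\mu_j|z_j|^2+P(z),\qquad z\in\C^\La .
\]
No constant below depends on $\La$ or $w$. In the variables $z_j=\sqrt{I_j}e^{-iy_j}$ we write
\[
\ad_FG=\{G,F\}=\pa_yG\cdot\pa_IF-\pa_IG\cdot\pa_yF .
\]
For a function of $\theta$ let $[f]=\sum_{b\le B}\frac1{b!}\sup|\pa_\theta^bf|$, so that $[fg]\le[f][g]$. If $f$ also depends on $I$, the suprema include the indicated range of $I$.

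\subsection{A Lie transform}\label{lie}
We use the following standard recursion twice. Let $h$ depend only on $I$, let $F$ be a perturbation, and let $k_*\ge1$. Suppose we have linear operations $G\mapsto\chi(G)$ and $G\mapsto Y(G)$ with $\{h,\chi(G)\}=Y(G)$. Write $\chi=\sum_{k\le k_*}\chi_k$ and $Y=\sum_{k\le k_*}Y_k$. Assign order $1$ to $F$ and order $k$ to $\chi_k$ and $Y_k$. Let $G_k$ be the part of order $k$ in
\begin{equation}\label{S}
\sum_{l\ge0}\frac{\ad_\chi^lF}{l!}+\sum_{l\ge1}\frac{\ad_\chi^lY}{(l+1)!},
\end{equation}
and put $\chi_k=\chi(G_k)$ and $Y_k=Y(G_k)$ for $k\le k_*$. This is a recursive definition, since $G_1=F$ and $G_k$ involves only $\chi_l,Y_l$ with $l<k$. Suppose the flow of $\chi$ exists for complex times $|t|\le2$ and the series converge absolutely. Taylor expansion in $t$ shows that the time-one map $\Phi_\chi$ satisfies
\begin{equation}\label{lieid}
(h+F)\circ\Phi_\chi=h+\sum_{k\le k_*}(G_k+Y_k)+\sum_{k>k_*}G_k .
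\end{equation}

\subsection{The Birkhoff normal form}
We index the monomials $z^{m^+}\bar z^{m^-}$ by $m=(m^+,m^-)$. Write $|m|$ for the degree, $\supp m$ for the set of sites that occur, and $\diam m$ for its diameter. Put
\[
w^m=\prod_jw_j^{m^+_j+m^-_j},\qquad\uw(m)=\min_{j\in\supp m}w_j,\qquad X(m)=\frac{e^{\diam m}}{\uw(m)} .
\]
Define $X(n)$ in the same way for an integer vector $n\neq0$. By \eqref{W},
\begin{equation}\label{compare}
\uw(m)\le w_j\le\uw(m)X(m)^\rho\qquad(j\in\supp m).
\end{equation}

\begin{prop}\label{BNF}
There is a set $\Theta\subset[0,1]$, independent of $\La$, with $\meas([0,1]\setminus\Theta)\le C\sigma$. There are also a real polynomial $h_0=\sum_j\tilde\mu_jI_j+Z(I)$ and a real power series $R=\sum_mR_mz^{m^+}\bar z^{m^-}$, with coefficients of class $C^B$ in $\theta\in[0,1]$, and maps $\Psi=\Psi_\theta$ on $\{|z_j|\le20w_j,\ j\in\La\}$, such that the following hold.
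\begin{itemize}
\item[(1)] $[\tilde\mu_j]\le w_j^{-1/2}$. For $\theta\in\Theta$ we have $\tilde\mu_j=\mu_j$ and $\cH\circ\Psi=h_0+R$.
\item[(2)] $\Psi$ is symplectic, $\Psi$ and its inverse are $2$-Lipschitz for $|\cdot|_\infty$, and $|\Psi_j(z)-z_j|\le w_j^{p+1}$. If the $z_j$ are functions of $y$ with $\|z_j\|_{\cA}\le20w_j$, then $\|\Psi_j(z)-z_j\|_{\cA}\le w_j^{p+1}$.
\item[(3)] If $w_k^4>r$, then $[\pa_{I_k}Z]\le C\sigma$ on $\{I\in\C^\La:|I_j|\le w_j^2+r\}$. On $\prod_j[0,w_j^2]$ we have, for every $j$,
\[
|\pa_{I_j}Z|\le C|w|_\infty^{2p},\qquad\sum_k[\pa_{I_j}^p\pa_{I_k}(Z-Z_1)]\le C\sigma .
\]
\item[(4)] $\sum_m\big([R_m]\,20^{|m|}w^m\big)^s\,\uw(m)^{-4}\le1$.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step 1. The norm.} For $a\ge0$ and a series $f$ whose monomials have degree at least $4$, set
\[
N_a(f)^s=\sum_m\big([f_m]\,w^{m/2}\,\uw(m)^{-1}X(m)^a\big)^s .
\]
This expression is subadditive in $f$. Suppose the bracket of two monomials $m',m''$, contracted at a common site $j$, produces $m$. Then
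\[
w^{m/2}=w^{m'/2}w^{m''/2}w_j^{-1},\qquad w_j\uw(m)\ge\uw(m')\uw(m''),\qquad X(m)\le X(m')X(m'').
\]
If $|m''|\le q$, there are at most $q$ such sites, and each contributes a numerical factor of at most $q|m'|$. Hence, for polynomials,
\begin{equation}\label{alg}
N_a(\{G,F\})\le C(\deg G)N_a(G)N_a(F)\qquad\text{if }\deg F\le q .
\end{equation}
Lemma \ref{diag} gives $[P_m]\le Ce^{-c_0\diam m}$. By \eqref{compare}, each term of $N_{2a_*}(P)^s$ is at most $C(\uw(m)^{1/2}e^{-c_0\diam m/2})^s$. The number of monomials of degree at most $q$ and diameter $D$ that contain a given site is at most $C(1+D)^{dq}$. Therefore $N_{2a_*}(P)^s\le C\sum_jw_j^{s/2}$, and $N_{2a_*}(P)\le\sigma$.

\textbf{Step 2. The transformation.} Let $\Theta$ be the set of $\theta\in[0,1]$ such that
\[
|g_n(\theta)|\ge2X(n)^{-\beta}\quad(0<|n|\le q),\qquad|\sin\pi(\theta+j\cdot\alpha)|\ge2w_j^\beta\quad(j\in\Z^d).
\]
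Lemma \ref{low} and the same counting give $\meas([0,1]\setminus\Theta)\le C\sum_jw_j^{\beta\vartheta_q}\le C\sigma$.

Fix a smooth even function $\psi$ that vanishes on $[-1,1]$ and equals $1$ outside $(-2,2)$. Put $\tilde\mu_j=\psi(w_j^{-\beta}\sin\pi(\theta+j\cdot\alpha))\mu_j$. Then $[\tilde\mu_j]\le Cw_j^{-\beta(B+1)}\le w_j^{-1/2}$. For a monomial with $|m|\le q$ and $n=m^--m^+\ne0$, put
\[
\psi_n=\psi(X(n)^\beta g_n),\qquad Y(G)_m=-\psi_nG_m,\qquad\chi(G)_m=\frac{\psi_nG_m}{i\,n\cdot\mu} .
\]
Set both coefficients equal to zero when $n=0$. Since $1/(n\cdot\mu)$ is a product of sines divided by $g_n$, both multipliers are smooth in $\theta$, with $[\,\cdot\,]\le CX(m)^{\beta(B+1)}$.

Apply Section \ref{lie} with $h=\sum\mu_jI_j$, $F=P$ and $k_*=k_0$. Then $G_k$ is homogeneous of degree $2pk+2$. Each of the $k_0$ steps lowers the index $a$ by $\beta(B+1)=a_*/k_0$. So \eqref{alg} gives
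\[
N_{a_*}(G_k),\ N_{a_*}(Y_k),\ N_{a_*}(\chi_k)\le C\sigma\qquad(k\le k_0).
\]
It also gives $N_{a_*}(\ad_\chi^lG/l!)\le(C\sigma)^lN_{a_*}(G)$ if $\deg G\le q$. Hence \eqref{S} converges absolutely for $|z_j|\le w_j^{1/2}$, and $R:=\sum_{k>k_0}G_k$ satisfies $N_{a_*}(R)\le C\sigma$. Let $Z$ be the part of $\sum_{k\le k_0}G_k$ with $m^+=m^-$, and let $\Psi=\Phi_\chi$. For $\theta\in\Theta$ all cutoffs equal $1$. So (1) follows from \eqref{lieid} once the flow is controlled.

\textbf{Step 3. Estimates.} Let $f$ be $\chi$ or $Z$. Since $s\le1$ and $q\rho=a_*$,
\begin{equation}\label{master}
\sum_m[f_m]\,\uw(m)^{|m|/2-1}X(m)^{q\rho}\le C\sigma .
\end{equation}
In each derivative of $f$ we bound the remaining factors $z_j,\bar z_j$ by $C\uw(m)X(m)^\rho$, using \eqref{compare}, and then apply \eqref{master}. On $\{|z_j|,|\bar z_j|\le21w_j\}$, with $z$ and $\bar z$ independent, this shows that the $j$-th component of the vector field of $\chi$ is at most $C\sigma w_j^{p+1}$. It also shows that the Jacobian of this field has absolute row sums at most $C\sigma$. So the flow exists for complex $|t|\le2$, and Gronwall's inequality gives the Lipschitz bounds. Only absolute values of coefficients were used, so the flow can equally be solved in the Banach algebra with norm $\|\cdot\|_{\cA}$. This proves (2).

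For the first bound in (3), a monomial that contributes contains the site $k$. All its sites therefore satisfy $|I_j|\le w_j^2+w_k^4\le2\uw(m)^2X(m)^{2\rho}$, and \eqref{master} applies. The monomials of $Z-Z_1$ have $|m|\ge4p+2$, that is, $|m|-2p-2\ge|m|/2-1$. So \eqref{master} gives the last bound in (3), and also $|\pa_{I_j}(Z-Z_1)|\le C\sigma w_j^{2p}$. The bound $|\pa_{I_j}Z_1|\le C|w|_\infty^{2p}$ follows from $[P_m]\le Ce^{-c_0\diam m}$.

Finally, the monomials of $R$ have degree greater than $q$, and $20w_j^{1/2}\le w_j^{1/4}\le1$. Using $q$ of the factors,
\[
20^{|m|}w^{m/2}\le\big(\uw(m)X(m)^\rho\big)^{q/4}\le\uw(m)^{4/s}X(m)^{a_*}.
\]
Thus the sum in (4) is at most $N_{a_*}(R)^s\le1$.
\end{proof}

\section{Nonlinear analysis: the iteration}\label{sec4}

\subsection{Cells and norms}
Put
\[
r_0=\sigma,\qquad r_{\nu+1}=r_\nu^K,\qquad\La_\nu=\{j\in\La:w_j^4>r_\nu\}.
\]
Then $\La_0=\emptyset$, $\#\La_\nu\le r_\nu^{-\kappa/4}$, and $\La_\nu=\La$ for large $\nu$. Let $R_\nu$ be the sum of the monomials of $R$ supported in $\La_\nu$. Fix an enumeration of the nonzero finitely supported integer vectors on $\Z^d$. Let $\cN_\nu$ consist of those among the first $\nu$ that are supported in $\La_\nu$.

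The parameters $(\theta,I)$ range over $\Pi=[0,1]\times\prod_{j\in\La}[0,w_j^2]$. Let $\Pi_+$ be the subset where $I_j\ge w_j^{5/2}$ for all $j$. For $\xi\in[\frac12,1]$, let $\PP^\xi$ be the uniform probability measure on $[0,1]\times\prod_j[0,\xi^2w_j^2]$. The extra parameter $\xi$ will allow us to treat all small $\delta$ for a fixed $\theta$.

Halve each factor of $\Pi$ repeatedly until the pieces have length at most $r_\nu$. Products $Q=J\times Q^I$ of the resulting half-open pieces are the \emph{cells of generation $\nu$}. These partitions are nested. The side $J$, and the side in each direction $j\in\La_\nu$, are longer than $r_\nu/2$. Let
\[
D(Q,\varrho)=J\times\{I\in\C^\La:\dist_\infty(I,Q^I)<\varrho\}.
\]
Consider series $f=\sum_nf_n(\theta,I)e^{in\cdot y}$ with coefficients of class $C^B$ in $\theta$ and holomorphic in $I$. Define
\[
\fm_\varrho(f)_n=[f_n]_{D(Q,\varrho)}\,e^{(1+\varrho)|n|},\qquad\|f\|_{Q,\varrho}=\Big(\sum_n\fm_\varrho(f)_n^s\Big)^{1/s}.
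\]
Then $\|\cdot\|^s$ is subadditive and $\|fg\|\le\|f\|\|g\|$. Moreover $\|f\|$ dominates $\|f(\theta,I,\cdot)\|_{\cA}$ at every point of the domain.

\subsection{The inductive theorem and its proof}

\begin{thm}\label{ind}
One can designate certain cells as \emph{good}, and attach to each good cell $Q$ of generation $\nu$ real series $h_Q$, $P_Q$, $U_{Q,j}$, $V_{Q,j}$ $(j\in\La)$ on $D(Q,r_\nu)$, so that the following hold. The Fourier modes of these series are supported in $\La_\nu$, and $h_Q$ does not depend on $y$.
\begin{itemize}
\item[\bf Hi.] All cells of generation $0$ are good, with $h_Q=h_0$ and $P_Q=U_Q=V_Q=0$. A good cell of generation $\nu\ge1$ meets $\Pi_+$ and lies in a good cell $Q^-$ of generation $\nu-1$.
\item[\bf Hii.] The map $\Phi_Q(I,y)=(I+U_Q,y+V_Q)$ satisfies, at real points,
\[
(h_0+R_\nu)\circ\Phi_Q=h_Q+P_Q,\qquad\|P_Q\|_{Q,r_\nu}\le r_\nu^L .
\]
\item[\bf Hiii.] For $\nu\ge1$ we have $\Phi_Q=\Phi_{Q^-}\circ\Phi'_Q$, where $\Phi'_Q$ is a Hamiltonian time-one map that moves each coordinate by at most $r_\nu^4$. The increments
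\[
h_Q-h_{Q^-},\qquad U_{Q,j}-U_{Q^-,j},\qquad V_{Q,j}-V_{Q^-,j}
\]
have $\|\cdot\|_{Q,r_\nu}\le r_\nu^{p+4}$. They vanish if $\La_{\nu-1}=\emptyset$, and $U_{Q,j}=0$ if $j\notin\La_{\nu-1}$.
\item[\bf Hiv.] For $\nu\ge1$ and $n\in\cN_{\nu-1}$, we have $|n\cdot\pa_Ih_{Q^-}|\ge2r_\nu|n|$ on $Q$.
\item[\bf Hv.] Let $\cB_\nu$ be the union of the cells of generation $\nu+1$ that meet $\Pi_+$, lie in a good cell of generation $\nu$, and are not good. Then $\PP^\xi(\cB_\nu)\le r_\nu^{1/3}$ for all $\xi\in[\frac12,1]$.
\end{itemize}
\end{thm}

Note that $r_\nu<w_j^4$ as soon as $j\in\La_\nu$. Summing the $s$-th powers of the increments in {\bf Hiii} therefore gives
\begin{equation}\label{UV}
\|U_{Q,j}\|_{Q,r_\nu}\le w_j^{4p+4},\qquad\|V_{Q,j}\|_{Q,r_\nu}\le|w|_\infty^{4p+4}.
\end{equation}

\begin{proof}
Let $Q$ be a good cell of generation $\nu$. Write $r=r_\nu$, $r'=r^K$ and $\omega=\pa_Ih_Q$. All vectors $n$ below are supported in $\La_\nu$. If $\La_\nu=\emptyset$, then $P_Q=0$ and the series in Step 4 vanish.

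\smallskip\textbf{Step 1. A single resonance is unlikely.}
By {\bf Hiii} and Cauchy's estimates, every derivative of $h_Q-h_0$ of order at most $p+1$, along directions in the unit ball of $|\cdot|_\infty$, has $[\,\cdot\,]\le\sigma$ on $D(Q,r/2)$. With Proposition \ref{BNF}(1),(3), this gives
\begin{equation}\label{om}
[n\cdot\omega]_{D(Q,r/2)}\le|n|/r .
\end{equation}

Let $n\ne0$, choose $j$ with $|n_j|=|n|_\infty$, and put $f=n\cdot\omega/|n|_\infty$. The derivative $\pa_{I_j}^p$ annihilates $\tilde\mu$. Hence on $Q$, for all $b\le B$,
\[
\pa_\theta^b\pa_{I_j}^pf=\pa_\theta^b\sum_kT_{jk}\frac{n_k}{|n|_\infty}+O(\sigma).
\]
By Lemma \ref{twist}, $|\pa_\theta^b\pa_{I_j}^pf|\ge c_1/2$ on $Q$ for some $b\le B$. Since $|n|\le|n|_\infty/r$, the inequality
\begin{equation}\label{res}
|n\cdot\omega|\le r^{K-3}|n|
\end{equation}
implies $|f|\le r^{K-4}$. Freeze all variables except $(\theta,I_j)$, and rescale the resulting rectangle to the unit square. By Lemma \ref{sublevel} and \eqref{const}, the set where \eqref{res} holds has relative area at most
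\begin{equation}\label{prob}
C\big(r^{K-4}/r^{B+p}\big)^{\vartheta}\le Cr^4 .
\end{equation}

\smallskip\textbf{Step 2. Selection of the good cells.}
Define
\[
M_n=r^{-L}\fm_r(P_Q)_n,\qquad W_n=\sum_{k=1}^{2K}\big((M^{*k})_n\big)^s+\mathbf 1_{\cN_\nu}(n),
\]
where $M^{*k}$ is the $k$-fold convolution. By {\bf Hii}, $\sum_nM_n^s\le1$. By subadditivity, $\sum_n((M^{*k})_n)^s\le1$ for every $k$, so $\sum_nW_n\le2K+\nu$. The numbers $W_n$ depend only on $Q$.

Let $Q'\subset Q$ be a cell of generation $\nu+1$. Call $n\ne0$ \emph{resonant on $Q'$} if \eqref{res} holds at every point of $Q'$. Declare $Q'$ good if it meets $\Pi_+$ and
\begin{equation}\label{good}
\sum_{n\text{ resonant on }Q'}W_n\le r .
\end{equation}

Suppose $\PP^\xi(Q)>0$ and that, for each $j\in\La_\nu$, the $j$-th side of $Q$ lies in $[0,\xi^2w_j^2]$. Under $\PP^\xi$ conditioned on $Q$, the pair $(\theta,I_j)$ is then uniform on its rectangle and independent of the other variables. By \eqref{prob}, the conditional expectation of the left side of \eqref{good} is at most $C(2K+\nu)r^4\le r^3$. By Markov's inequality, \eqref{good} fails with conditional probability at most $r^2$.

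Any other cell of positive measure has a side, in some direction $j\in\La_\nu$, that contains the point $\xi^2w_j^2$. These cells have total measure at most $\sum_{j\in\La_\nu}4r/w_j^2\le4r^{1/2-\kappa/4}$. This proves {\bf Hv}.

\smallskip\textbf{Step 3. The homological equation.}
Fix a good cell $Q'\subset Q$. From now on $\fm_\varrho$ refers to $Q'$. By \eqref{om} and Cauchy's estimate, $n\cdot\omega$ varies by at most $C|n|r'/r^2=Cr^{K-2}|n|$ on $D(Q',2r')$. If $n\neq0$ is not resonant on $Q'$, it follows that on this domain
\[
|n\cdot\omega|\ge\tfrac12r^{K-3}|n|,\qquad\Big[\frac1{n\cdot\omega}\Big]\le Cr^{-B}r^{-(K-3)(B+1)}\le(r')^{-B-1}.
\]
By \eqref{good}, no vector of $\cN_\nu$ is resonant, so {\bf Hiv} holds. For nonresonant $n\ne0$ put
\[
Y(G)_n=-G_n,\qquad \chi(G)_n=\frac{G_n}{i\,n\cdot\omega},
\]
and let all other coefficients vanish. Then $\{h_Q,\chi(G)\}=Y(G)$, and both operations preserve reality.

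\smallskip\textbf{Step 4. The transformation.}
Apply Section \ref{lie} with $h=h_Q$, $F=P_Q$ and $k_*=2K$. Put
\[
\lambda=r^L(r')^{-B-3}=(r')^{B+2p+5},\qquad\varrho_k=r'\Big(2-\frac k{4K}\Big).
\]
We claim that for $k\le2K$, coefficient by coefficient,
\[
\fm_{\varrho_k}(G_k),\ \fm_{\varrho_k}(Y_k)\le C(r')^{B+3}\lambda^kM^{*k},\qquad\fm_{\varrho_k}(\chi_k)\le C(r')^2\lambda^kM^{*k}.
\]
The bound for $G_1=P_Q$ is the definition of $M$. The bounds for $Y_k$ and $\chi_k$ follow from that for $G_k$ by Step 3. The bound for $G_k$ follows by induction from Lemma \ref{bracket}, because each bracket costs a factor $C(r')^{-2}$.

For arbitrary $k$, the term $G_k$ is a sum of at most $2^k$ iterated brackets, each with its factorial from \eqref{S}. Lemma \ref{bracket}, applied between the radii $3r'/2$ and $r'$, gives
\begin{equation}\label{Gk}
\fm_{r'}(G_k)\le(C\lambda)^kM^{*k}\quad(k\ge1),\qquad C\lambda\le(r')^{B+p+4}=r^{L/2}.
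\end{equation}
We also have $\|\chi\|_{Q',3r'/2}\le C(r')^2\lambda$. So the flow of $\chi$, started at a real point over $D(Q',r')$, exists for complex $|t|\le2$ and moves each coordinate by at most $Cr'\lambda$. Let $\Phi'_{Q'}=\Phi_\chi$ and $\Phi_{Q'}=\Phi_Q\circ\Phi_\chi$. Summing Lie series by Lemma \ref{bracket}, we get
\[
\|G\circ\Phi_\chi-G\|_{Q',r'}\le C\lambda\|G\|_{Q,r},\qquad\|I_j\circ\Phi_\chi-I_j\|_{Q',r'},\ \|y_j\circ\Phi_\chi-y_j\|_{Q',r'}\le C\lambda .
\]
Take $G=U_{Q,j}$ or $V_{Q,j}$ and use \eqref{UV}. The increments of $U$ and $V$ then have norm at most $C\lambda\le(r')^{p+4}$. If $j\notin\La_\nu$, then $\chi$ does not depend on $y_j$, so $U_{Q',j}=0$. Finally, let $h_{Q'}-h_Q$ be the sum of the zero modes of $G_1,\dots,G_{2K}$. By \eqref{Gk}, this completes {\bf Hiii}.

\smallskip\textbf{Step 5. The new perturbation.}
By \eqref{lieid}, the identity in {\bf Hii} holds with
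\[
P_{Q'}=\sum_{k\le2K}\ \sum_{n\text{ resonant}}(G_k)_ne^{in\cdot y}+\sum_{k>2K}G_k+(R_{\nu+1}-R_\nu)\circ\Phi_{Q'} .
\]
We show that $\|\cdot\|_{Q',r'}^s\le r$ for each of the three parts. For the first part this is \eqref{Gk} together with \eqref{good}. For the second, \eqref{Gk} gives the bound $2r^{(2K+1)Ls/2}\le r$, since $s(KL+1)=1$.

For the third part, let $j\in\La_{\nu+1}$. Since $Q'$ meets $\Pi_+$ and $r'<w_j^4$, we have $\Re I_j\ge w_j^{5/2}/2$ and $|I_j|\le2w_j^2$ on $D(Q',r')$. Write
\[
z_j\circ\Phi_{Q'}=\sqrt{I_j}\;e^{-iy_j}\,(1+U_{Q',j}/I_j)^{1/2}\,e^{-iV_{Q',j}} .
\]
By \eqref{UV} for $Q'$, the four factors have norms at most $\sqrt2w_j$, $3$, $2$ and $2$. So $\|z_j\circ\Phi_{Q'}\|\le20w_j$, and likewise for $\bar z_j$. Every monomial of $R_{\nu+1}-R_\nu$ has $\uw(m)^4\le r$. Proposition \ref{BNF}(4) now gives the bound $r$.

Thus $\|P_{Q'}\|^s\le3r\le r^{1-s}=(r')^{Ls}$, and the modes of $P_{Q'}$ are supported in $\La_{\nu+1}$. This closes the induction.
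\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

\subsection{The set of actions}
Let $\cB'_\nu$ be the union of $\cB_\nu$ and the set where some $I_j$ is at distance less than $r_{\nu+1}^3$ from a subdivision point of generation $\nu+1$. This set depends only on $\theta$ and on the $I_j$ with $w_j^2>r_{\nu+1}$. The number $D_\nu$ of these coordinates satisfies
\[
D_\nu\le r_\nu^{-K\kappa/2}\le r_\nu^{-1/24}.
\]
The added strips have $\PP^\xi$-measure at most $16D_\nu r_{\nu+1}^2$. So $\PP^\xi(\cB_\nu')\le2r_\nu^{1/3}$ by {\bf Hv}.

Let $\PP^\xi_\theta$ denote $\PP^\xi$ conditioned on $\theta$. For $\xi\le\xi'$, comparing densities gives $\PP_\theta^\xi(\cB'_\nu)\le(\xi'/\xi)^{2D_\nu}\PP_\theta^{\xi'}(\cB'_\nu)$. Let $\xi_{\nu,l}$ be $D_\nu+2$ equally spaced points from $\frac12$ to $1$. Then
\[
\sup_{\xi}\PP_\theta^\xi(\cB'_\nu)\le e^2\sum_l\PP_\theta^{\xi_{\nu,l}}(\cB'_\nu).
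\]
Define
\[
\Xi_\La(\theta)=\mathbf 1_{\theta\notin\Theta}+8\sigma+e^2\sum_{\nu\ge0}\sum_l\PP_\theta^{\xi_{\nu,l}}(\cB'_\nu).
\]
The preceding bounds give
\begin{equation}\label{Xi}
\int_0^1\Xi_\La\,d\theta\le C\sigma^{1/4}.
\end{equation}

Fix $\theta\in\Theta$ and $\xi\in[\frac12,1]$, and put
\[
\cG=\Big\{I:\ w_j^{5/2}\le I_j\le\xi^2w_j^2-w_j^{5/2}\ \ (j\in\La),\quad(\theta,I)\notin\bigcup_\nu\cB'_\nu\Big\}.
\]
This set is compact, because the strips remove a neighbourhood of the interior cell boundaries. Since $\sum_jw_j^{1/2}\le\sigma$, we have $\PP_\theta^\xi(\cG)\ge1-\Xi_\La(\theta)$.

\subsection{Tori in finite volume}
For $I\in\cG$, all the cells $Q_\nu$ containing $(\theta,I)$ are good. By {\bf Hiii}, the limits
\[
U_j=\lim U_{Q_\nu,j}(\theta,I,\cdot),\qquad V_j=\lim V_{Q_\nu,j}(\theta,I,\cdot),\qquad\omega=\lim\pa_Ih_{Q_\nu}(\theta,I)
\]
exist uniformly on $\cG$, the first two in $\|\cdot\|_{\cA}$. For large $\nu$ we have $R_\nu=R$. By {\bf Hii}, $\Phi_{Q_\nu}$ then carries the vector field of $h_{Q_\nu}+P_{Q_\nu}$ to that of $h_0+R$. The field of $P_{Q_\nu}$ is $O(r_\nu^{L-1})$, and $D\Phi_{Q_\nu}=O(r_\nu^{-1})$ for fixed $\La$. Passing to the limit, the map $y\mapsto(I+U,y+V)$ sends the linear flow $y+\omega t$ to solutions of $h_0+R$. Put
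\[
\zeta_j(y)=\sqrt{I_j+U_j(y)}\;e^{-i(y_j+V_j(y))},\qquad\cK=\Psi\circ\zeta .
\]
Then $t\mapsto\cK(y+\omega t)$ solves the truncated equation for every $y$. By \eqref{UV}, Proposition \ref{BNF} and {\bf Hiii},
\begin{equation}\label{est}
\begin{gathered}
\|\cK_j-\sqrt{I_j}e^{-iy_j}\|_{\cA}\le2w_j|w|_\infty^p,\qquad\big||\cK_j|-\sqrt{I_j}\big|\le2w_j^{p+1},\\
|\omega_j-\mu_j|\le C|w|_\infty^{2p}.
\end{gathered}
\end{equation}
If $n\in\cN_\nu$, then {\bf Hiv} and the later increments in {\bf Hiii} give
\begin{equation}\label{indep}
|n\cdot\omega|\ge r_{\nu+1}.
\end{equation}
For a given $n\ne0$, we can choose $\nu$ with $n\in\cN_\nu$ independently of $\La\supset\supp n$.

Let $\cR_\La$ be the union of the tori $\cK(\T^\La)$ over $I\in\cG$. It is compact. Since $\sqrt{I_j}\le\xi w_j-w_j^{3/2}/2$, \eqref{est} shows that it lies in the polydisc $\{|z_j|\le\xi w_j,\ j\in\La\}$. We claim that
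\begin{equation}\label{vol}
\text{the normalized volume of $\cR_\La$ in this polydisc is at least }1-\Xi_\La(\theta).
\end{equation}

Let $\Phi_\nu$ be the map on $\cG\times\T^\La$ that equals $\Phi_Q$ over each cell $Q$ of generation $\nu$. We check that it is injective. Each $\Phi_Q$ is injective, being a composition of time-one maps. Suppose the cells of two points first differ at generation $l\le\nu$, and let $Q$ be their common cell of generation $l-1$. The maps $\Phi'$ of generations $l,\dots,\nu$ move the two points by at most $2r_l^4<r_l^3$ in total. So the points stay on opposite sides of a subdivision point of generation $l$, and their images under $\Phi_Q$ are distinct.

By Liouville's theorem, $\Phi_\nu$ therefore preserves volume. The maps $\Phi_\nu$ converge uniformly, so every open neighbourhood of the compact image of the limit map contains the image of $\Phi_\nu$ for large $\nu$. Hence the limit image has volume at least that of $\cG\times\T^\La$. The map $\Psi$ is injective and preserves volume, and $dI_j\,dy_j$ is a constant multiple of area. This proves \eqref{vol}.

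\subsection{The infinite volume limit}
Let $\La$ run through the boxes $[-N,N]^d$, and put $\Xi=\liminf\Xi_\La$. By Fatou's lemma, $\Xi$ satisfies \eqref{Xi}. For $\theta\in\Theta$, let $\cR$ be the set of $z\in\D_{\xi w}$ such that $z|_\La\in\cR_\La$ for infinitely many boxes. For $\theta\notin\Theta$, let $\cR=\emptyset$. By \eqref{vol} and Fatou's lemma again,
\begin{equation}\label{final}
\PP_{\xi w}(\cR)\ge1-\Xi(\theta)\qquad\text{for all $\theta$ and all }\xi\in[\tfrac12,1].
\end{equation}

Fix $z\in\cR$. Along a sequence of boxes, $z|_\La=\cK^\La(y^\La)$ for some $y^\La$ and some torus $\cK^\La=\Psi^\La\circ\zeta^\La$ as above. Extend the components by zero outside $\La$, and regard these as maps on $\T^{\Z^d}$ with values in $\D_w$. On the compact set $\D_w$, the product, $\ell^\infty$ and $\ell^2$ topologies agree.

For each $\nu$, the functions $U_j^\La$ and $V_j^\La$ are within $r_\nu$ of their versions of generation $\nu$. By \eqref{UV}, those versions are $\frac12$-Lipschitz for the sup-distance, and they depend only on the finitely many $y_k$ with $w_k^4>r_\nu$. So for each $j$ the families $U_j^\La$ and $V_j^\La$ are equicontinuous on $\T^{\Z^d}$. Since $w_j^{5/2}/2\le|\zeta^\La_j|^2\le w_j^2$ for $j\in\La$, the maps $\zeta^\La$ are equicontinuous into $\ell^\infty$. By Proposition \ref{BNF}(2), so are the $\cK^\La$.

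Pass to a subsequence along which $I_j^\La$, $\omega_j^\La$ and $y_j^\La$ converge for each $j$, and $U_j^\La$, $V_j^\La$, $\zeta^\La$ and $\cK^\La$ converge uniformly. Denote the limits without the superscript, and write $y^0=\lim y^\La$. Then $z=\cK(y^0)$. The bounds \eqref{est} persist, the first one by Fatou's lemma applied to the Fourier coefficients. By \eqref{indep}, the $\omega_j$ are rationally independent.

The map $\cK$ is injective. Indeed, suppose $\cK(y)=\cK(y')$. The uniform Lipschitz bound on $(\Psi^\La)^{-1}$ gives $\zeta(y)=\zeta(y')$. No $\zeta_j$ vanishes, so $y+V(y)=y'+V(y')$. As $V$ is $\frac12$-Lipschitz for the sup-distance, $y=y'$.

The map $u\mapsto|u|^{2p}u$ is Lipschitz on bounded subsets of $\ell^2$. We may therefore pass to the limit in the time-integrated equation for each coordinate. It follows that $u(t)=\sum_j\cK_j(y+\omega t)\phi_j$ solves \eqref{NLS} for every $y$. Since $|\mu_j|\le w_j^{-1/2}$, this solution is $C^1$ in $\ell^2$ and takes values in the domain of $H$. By Duhamel's formula and Gronwall's inequality, it is the only solution with its initial value.

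\subsection{Removing the normalization}\label{scaling}
Now let $w$ satisfy \eqref{weight}. For large integers $l$, the weight $2^{-l}w$ satisfies \eqref{W} with $\sigma=2^{-l\kappa}\sum_jw_j^\kappa$. Let $\Xi_l$ be the sum of the two functions $\Xi$ obtained for this weight with $\delta=1$ and $\delta=-1$. By \eqref{Xi}, Markov's inequality and the Borel--Cantelli lemma, for almost every $\theta$ we have
\[
\Xi_l(\theta)\le2^{-l\kappa/5}\qquad\text{for all large }l.
\]
Fix such a $\theta$. Given a small $\delta\ne0$, write $|\delta|^{1/2p}=\xi2^{-l}$ with $\xi\in(\frac12,1]$. Multiplying $u$ by $|\delta|^{1/2p}$ turns \eqref{NLS} into the same equation with coefficient $\operatorname{sgn}\delta$. It also turns $\PP_w$ into $\PP_{\xi2^{-l}w}$. By \eqref{final}, the exceptional data have measure at most
\[
2^{-l\kappa/5}\le2|\delta|^{\kappa/(10p)}\le|\delta|^{\kappa/(11p)}.
\]
Scaling back, \eqref{est} gives the bounds in (2) and (3), with $a_j=|\delta|^{-1/2p}\sqrt{I_j}$.

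The solution is almost-periodic because $\cK$ is continuous on a compact group. By Kronecker's theorem its orbit closure is homeomorphic to $\T^{\Z^d}$, so it is not quasi-periodic. Finally, since $\rho\le c_0$,
\[
|u(t,x)|\le C\sum_jw_je^{-2c_0|x-j|}\le CAw_x .
\]
This proves Theorem \ref{main}.\qed

\appendix
\section{Sublevel sets and Poisson brackets}

The first lemma and its proof are due to Carbery, Christ and Wright \cite{CCW99}. The case $p=0$ covers functions of one variable.

\begin{lem}\label{sublevel}
Let $b,p\ge0$ with $b+p\ge1$. Let $f$ be a real function on $[0,1]^2$ whose derivatives $\pa_x^{b'}\pa_y^{p'}f$, $b'\le b$, $p'\le p$, are continuous, and suppose $|\pa_x^b\pa_y^pf|\ge1$. Then
\[
\meas\{|f|\le v\}\le C_{b,p}\,v^{1/((b+1)(p+1)(b+p))}.
\]
\end{lem}

\begin{proof}
Let $S=\{|f|\le v\}$ have measure $\lambda>0$. Consider the tuples $(x_0,\dots,x_b,y_0,\dots,y_p)$ with $(x_k,y_l)\in S$ for all $k,l$. By two applications of Jensen's inequality, they form a set of measure at least $\lambda^{(b+1)(p+1)}$. The tuples in which two $x$'s or two $y$'s are within $D$ of each other have measure at most $C_{b,p}D$. So there is a grid in $S$ with spacing at least $D=c_{b,p}\lambda^{(b+1)(p+1)}$. The mixed divided difference of $f$ on this grid is at most $C_{b,p}vD^{-b-p}$ in modulus. It is also an average of $\pa_x^b\pa_y^pf/(b!\,p!)$, which has constant sign. Hence $D^{b+p}\le C_{b,p}v$.
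\end{proof}

The second lemma is the usual estimate for Lie series, stated coefficient by coefficient in the notation of Section \ref{sec4}.

\begin{lem}\label{bracket}
For $0<\varrho'<\varrho$ and $l\ge1$,
\[
\fm_{\varrho'}(\ad_{F_1}\cdots\ad_{F_l}G)\le l!\,\Big(\frac{22}{(\varrho-\varrho')^2}\Big)^l\,\fm_\varrho(F_1)*\cdots*\fm_\varrho(F_l)*\fm_\varrho(G).
\]
\end{lem}

\begin{proof}
Let $D=\varrho-\varrho'$ and $\varrho_k=\varrho-\frac D2-\frac{kD}{2l}$ for $0\le k\le l$. The modes $n'$ of a series $\widetilde G$ and $n''$ of a series $F$ contribute
\[
i\big(\widetilde G_{n'}\;n'\cdot\pa_IF_{n''}-F_{n''}\;n''\cdot\pa_I\widetilde G_{n'}\big)
\]
to the mode $n'+n''$ of $\{\widetilde G,F\}$. Apply Cauchy's estimate along the directions $n'$ and $n''$, and the inequality $xe^{-ax}\le1/a$. At radius $\varrho_{k+1}$, the margin is at least $D/2$ for $F$ and is $D/(2l)$ for $\widetilde G$. This gives
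\[
\fm_{\varrho_{k+1}}(\{\widetilde G,F\})\le\frac{8l}{D^2}\,\fm_\varrho(F)*\fm_{\varrho_k}(\widetilde G).
\]
Iterate $l$ times and use $(8l)^l\le22^l\,l!$.
\end{proof}

\end{document}
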